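# A short proof that reflected BSDEs with jumps solve nonlinear optimal stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenez and Sulem proved that the value of optimal stopping under a BSDE with jumps is the unique solution of a reflected BSDE. Their proof imports the comparison and stability theory of BSDEs with jumps, and the theorem that the compensator of a Snell envelope grows only on the contact set. We prove the full result, including existence, from textbook martingale theory. The first import is replaced by one pointwise inequality, and the second by one expectation and a pathwise remark. Our hypothesis on the driver is weaker than theirs. The method also gives their robust stopping theorem and a short proof of the characterization for arbitrary optional obstacles.

## 1. The theorem

Fix $T>0$. Let $W$ be a Brownian motion and $N$ an independent Poisson random measure on $(0,T]\times\mathbb R^*$, with $\sigma$-finite intensity $dt\,\nu(du)$ and compensated measure $\tilde N$. We use the augmented filtration they generate.

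Let $\mathcal T_S$ be the set of stopping times with values in $[S,T]$. Write $E_S=E[\,\cdot\mid\mathcal F_S]$, and $\|\cdot\|$ for the norm of $L^2(\nu)$. The space $\mathcal S^2$ consists of the adapted càdlàg processes with $\sup_t|Y_t|\in L^2$. The spaces $\mathbb H^2$ and $\mathbb H^2_\nu$ consist of the predictable elements of $L^2(dt\otimes dP)$ and $L^2(dt\otimes dP\otimes d\nu)$.

A *Lipschitz driver* is a function $f(t,\omega,y,z,k)$, measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of $\mathbb R^2\times L^2(\nu)$, such that $f(\cdot,0,0,0)\in\mathbb H^2$ and, off a $dt\otimes dP$-null set,
$$|f(t,y,z,k)-f(t,y',z',k')|\le C\big(|y-y'|+|z-z'|+\|k-k'\|\big).$$
We use the following condition, also off a null set:
$$f(t,y,z,k)\le f(t,y,z,k')+\int(k'-k)\,d\nu\qquad\text{whenever }k\le k'.\tag{M}$$
The integral may be $+\infty$. Quenez and Sulem assume that $f(t,y,z,k')-f(t,y,z,k)\ge\int\theta\,(k'-k)\,d\nu$ for a measurable, bounded kernel $\theta\ge-1$ dominated by a fixed element of $L^2(\nu)$. This implies (M) at once.

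Let $\mathbf Y=(Y,Z,k,A)\in\mathcal S^2\times\mathbb H^2\times\mathbb H^2_\nu\times\mathcal S^2$, with $A$ predictable, nondecreasing and $A_0=0$. We say that $\mathbf Y$ *has drift* $g\in\mathbb H^2$ if
$$dY_t=-g_t\,dt-dA_t+Z_t\,dW_t+\int k_t(u)\,\tilde N(dt,du).\tag{1}$$
Put $f[\mathbf Y]_t=f(t,Y_{t-},Z_t,k_t)$. Given an obstacle $\xi\in\mathcal S^2$, we say that $\mathbf Y$ *solves the reflected BSDE* if it has drift $f[\mathbf Y]$ and
$$Y\ge\xi,\qquad Y_T=\xi_T,\qquad\int_{(0,T]}(Y_{t-}-\xi_{t-})\,dA_t=0.\tag{2}$$
The last equality is the *Skorokhod condition*. In [QS14] it is written separately for the continuous part of $A$ and for its jumps, which occur at predictable times.

For $\tau\in\mathcal T_S$ and $\zeta\in L^2(\mathcal F_\tau)$, let $\mathbf X=(X,\pi,l,0)$ have drift $\mathbf 1_{t\le\tau}f[\mathbf X]_t$ and terminal value $X_T=\zeta$. Then $X_\tau=\zeta$. Set $\mathcal E_{S,\tau}(\zeta)=X_S$. The risk measure of [QS14] is $-\mathcal E$. Existence and uniqueness of $\mathbf X$ are classical [TL], and are reproved in Section 4.

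**Theorem 1.** *Let $f$ be a Lipschitz driver and $\xi\in\mathcal S^2$.*

*(a) The reflected BSDE has a unique solution $\mathbf Y$.*

*Now assume (M), fix $S\in\mathcal T_0$, and put $\tau_\varepsilon=\inf\{t\ge S:Y_t\le\xi_t+\varepsilon\}$ for $\varepsilon\ge0$.*

*(b) We have*
$$Y_S=\operatorname*{ess\,sup}_{\tau\in\mathcal T_S}\mathcal E_{S,\tau}(\xi_\tau).\tag{3}$$
*Moreover $Y_S\le\mathcal E_{S,\tau_\varepsilon}(\xi_{\tau_\varepsilon})+c\,\varepsilon$ for every $\varepsilon>0$, where $c=e^{(C+C^2)T}$.*

*(c) Suppose that $\limsup_n\xi_{\sigma_n}\le\xi_\sigma$ a.s. whenever stopping times $\sigma_n$ increase to $\sigma\in\mathcal T_0$. Then $A$ is continuous, $\tau_\varepsilon\uparrow\tau_0$ as $\varepsilon\downarrow0$, and $\tau_0$ attains the supremum in (3).*

Part (b) is the main theorem of [QS14] (Theorem 4.1 in the arXiv version). Parts (a) and (c) contain its Theorems 3.3 and 4.6(i)–(ii).

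### Standard facts used

Besides optional stopping, measurability of hitting times, and the Doob and Burkholder–Davis–Gundy inequalities, the proof uses the following.

- **(F1)** Itô's formula holds for a $C^1$ function with Lipschitz derivative [P, Thm. IV.71].
- **(F2)** Every square-integrable martingale has the form $M_0+\int Z\,dW+\iint k\,d\tilde N$ with $(Z,k)\in\mathbb H^2\times\mathbb H^2_\nu$ [TL].
- **(F3)** The jumps of a predictable càdlàg process occur at countably many predictable times, and $N$ has no atom at a predictable time. Hence the martingales in (F2) do not jump at predictable times; equivalently, $M_{\sigma_n}\to M_\sigma$ a.s. when $\sigma_n\uparrow\sigma$ [JS, §§I.2, II.1].
- **(F4)** A supermartingale with right-continuous mean has a càdlàg modification. A supermartingale in $\mathcal S^2$ equals $M-A$, where $M$ is a square-integrable martingale and $A\in\mathcal S^2$ is predictable and nondecreasing with $A_0=0$ [DM, Ch. VI–VII].

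## 2. Earlier proofs and what is new

For a Brownian filtration and a continuous obstacle, (a) is due to El Karoui et al. [EKPPQ] and (b) to El Karoui and Quenez [EQ]. Existence with jumps was studied in [HO, Es], and the theorem in the present setting is from [QS14].

Identity (3) was extended to right upper semicontinuous obstacles in [GIOOQ]. It was extended to all optional obstacles in [GIOQ], using aggregation of the nonlinear value family, a nonlinear Mertens decomposition and a convex Gal'chouk–Lenglart formula. Recently, [EOO] obtained a version on Meyer $\sigma$-fields from a "gap formula", for drivers independent of $k$. That paper uses linearization and El Karoui's stopping theory.

We keep the classical outline: Snell envelope, fixed point, $\varepsilon$-hitting time. The simplification lies in the two substantial results that this outline normally quotes.

**The Skorokhod condition.** For this step, [QS14] cites [KQ, Prop. B.11] and [EK]. The usual proof has three stages:

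1. Aggregate the value family over all stopping times.
2. Prove, by Maingueneau's penalization argument, that the Snell envelope $V$ is a martingale until the reward reaches $\lambda V$, for each $\lambda<1$.
3. Treat the jumps and the continuous part of $A$ by separate arguments.

See [GIOQ, §3.1] and [KRS] for recent accounts. Lemma 4 below needs none of these stages. It obtains the whole condition from the formula for $EV_t$ at rational times.

The intermediate identity (7) is the pathwise duality identity of Davis–Karatzas [DK] and Rogers [R]. In [EKPPQ] an identity of this type is deduced from the Skorokhod condition. I have not seen it used in the opposite direction to construct the solution.

**Comparison and stability.** The proof of (b) in [QS14] quotes two results of [QS13]. One is a comparison theorem, proved through linear BSDEs with jumps and the positivity and integrability of Doléans-Dade exponentials. The other is an a priori estimate. Here both inequalities in (3) come from Lemma 3, applied to one pair of processes in the two possible orders. The same Itô computation also gives the contraction in (a).

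The test function $(x^+)^2$ in Lemma 3 is a known tool for comparison [EKPPQ, GS, KS], and condition (M) appears in [Z, GS]. The papers [GS, KS] allow more general drivers; they split the jumps according to whether they cross zero and approximate $\nu$ by finite measures. Our truncation is a form of that splitting. It needs no approximation, and keeping the terminal term gives stability at the same time.

The complete proof of Theorem 1 is in Sections 3 and 4. It also lowers the constant $e^{(C+3C^2/2)T}$ of [QS14], and proves $\tau_\varepsilon\uparrow\tau_0$ without their extra assumption $\theta>-1$. We do not treat the strict comparison theorems of [QS14], which are not needed here.

## 3. Proof of the characterization

Let $\mathbf Y,\mathbf Y'$ have drifts $g,g'$, and put $D=Y-Y'$, $z=Z-Z'$, $h=k-k'$. Let $\phi(x)$ be $x^2$ or $(x^+)^2$, taking $\phi''=2\cdot\mathbf 1_{x>0}$ in the second case. Define
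$$\Psi(x,a)=\phi(x+a)-\phi(x)-\phi'(x)a\in[0,a^2],$$
$$Q_t=\tfrac12\phi''(D_{t-})z_t^2+\int\Psi(D_{t-},h_t(u))\,\nu(du).$$

**Lemma 2.** *Let $\tau\in\mathcal T_S$ and $\beta\ge0$. If the measure $\phi'(D_{t-})\,d(A-A')_t$ is nonpositive on $(S,\tau]$, then*
$$e^{\beta S}\phi(D_S)+E_S\!\int_S^\tau\! e^{\beta t}\big[\beta\phi(D_{t-})+Q_t-\phi'(D_{t-})(g_t-g'_t)\big]dt\le E_S\big[e^{\beta\tau}\phi(D_\tau)\big].\tag{4}$$

*Proof.* Apply Itô's formula to $e^{\beta t}\phi(D_t)$ on $[S,\tau]$. The integral against $d(A'-A)$ is nonnegative, and we drop it. The jump terms $e^{\beta t}\Psi(D_{t-},\Delta D_t)$ are nonnegative too. We keep only those at atoms $(t,u)$ of $N$, where $\Delta D_t=h_t(u)$ by (F3).

Let $M$ be the martingale part of $D$. The integral against $M$ is a true martingale, because $\sup_t|D_t|\,[M]_T^{1/2}$ is integrable. Taking $E_S$ and replacing $N$ by its compensator gives (4). ∎

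**Lemma 3.** *Assume (M). Suppose that on $(S,\tau]$ we have $g\le f[\mathbf Y]$ and $g'\ge f[\mathbf Y']$, and that $dA$ gives no mass to $\{t:Y_{t-}>Y'_{t-}\}$. Then*
$$(D_S^+)^2\le c^2\,E_S\big[(D_\tau^+)^2\big].$$

*Proof.* Lemma 2 applies with $\phi(x)=(x^+)^2$. Take $\beta=2C+2C^2$, so that $e^{\beta T}=c^2$. It suffices to show that the integrand in (4) is nonnegative.

Fix $(t,\omega)$ and write $x=D_{t-}$. If $x\le0$, the bracket equals $Q\ge0$. If $x>0$, truncate the jump where it would carry $D$ below zero:
$$\bar h=\max(h,-x),\qquad I=\int(\bar h-h)\,d\nu.$$
Since $(x+h)^+=x+\bar h$, we have $\Psi(x,h)=\bar h^2+2x(\bar h-h)$. Therefore
$$Q=z^2+\|\bar h\|^2+2xI.$$
In particular $I$ is finite. Now $k\le k'+\bar h$, so (M) and the Lipschitz bound give
$$g-g'\le C\big(x+|z|+\|\bar h\|\big)+I.$$
Multiply by $2x$ and use $2Cxa\le C^2x^2+a^2$ twice:
$$2x(g-g')\le\beta x^2+z^2+\|\bar h\|^2+2xI=\beta x^2+Q.\qquad∎$$

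Both lemmas use equation (1) only on $[S,\tau]$.

**Proof of Theorem 1(b).** Let $\mathbf Y$ solve the reflected BSDE. For $\tau\in\mathcal T_S$, let $\mathbf X$ be the solution defining $\mathcal E_{S,\tau}(\xi_\tau)$. It has no reflection term, and $X_\tau=\xi_\tau\le Y_\tau$. Lemma 3 for the pair $(\mathbf X,\mathbf Y)$ gives $X_S\le Y_S$.

Now take $\tau=\tau_\varepsilon$ with $\varepsilon>0$; it is at most $T$ because $Y_T=\xi_T$. By right-continuity, $Y_\tau\le X_\tau+\varepsilon$. On $(S,\tau]$ we have $Y_{t-}-\xi_{t-}\ge\varepsilon$, so $dA$ vanishes there by (2). Lemma 3 for the pair $(\mathbf Y,\mathbf X)$ gives $Y_S\le X_S+c\varepsilon$. Letting $\varepsilon\downarrow0$ proves (3). ∎

## 4. Existence, uniqueness and optimal times

**Lemma 4.** *For every $g\in\mathbb H^2$ there is a $\mathbf Y$ with drift $g$ that satisfies (2).*

*Proof. Construction.* Put
$$\eta_t=\xi_t+\int_0^tg_s\,ds,\qquad V_t=\operatorname*{ess\,sup}_{\tau\in\mathcal T_t}E_t\eta_\tau.$$
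The family $\{E_t\eta_\tau:\tau\in\mathcal T_t\}$ is closed under pairwise maxima, since two such stopping times can be pasted along an $\mathcal F_t$-set. So $V_t$ is an increasing limit of members of the family. Monotone convergence shows that $V$ is a supermartingale and that
$$EV_t=\sup_{\tau\in\mathcal T_t}E\eta_\tau.\tag{5}$$
This nonincreasing function of $t$ is right-continuous: for $\tau\in\mathcal T_t$, we have $EV_s\ge E\eta_{\tau\vee s}\to E\eta_\tau$ as $s\downarrow t$. So we may take $V$ càdlàg.

We have $V_T=\eta_T$ and $\eta_t\le V_t\le E_t\sup_s|\eta_s|$, so $V\in\mathcal S^2$. Write $V=M-A$ as in (F4), represent $M$ by (F2), and set $Y_t=V_t-\int_0^tg_s\,ds$. Then (1) holds, $Y\ge\xi$ and $Y_T=\xi_T$.

*Skorokhod condition.* For $t\le s\le T$ define the *slack*
$$R_{t,s}=(Y_s-\xi_s)+(A_s-A_t)=V_t-\eta_s+M_s-M_t.\tag{6}$$
The first expression shows that $R_{t,s}\ge0$. The second, together with (5), gives
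$$E\inf_{s\in[t,T]}R_{t,s}\le\inf_{\tau\in\mathcal T_t}ER_{t,\tau}=0.$$
Hence, almost surely,
$$\inf_{s\in[t,T]}R_{t,s}=0\qquad\text{for every rational }t\in[0,T].\tag{7}$$

Fix such a path and a time $r\in(0,T]$ with $Y_{r-}>\xi_{r-}$. Choose a rational $t<r$ and $\delta>0$ with $Y-\xi\ge\delta$ on $[t,r)$. Then $R_{t,s}\ge\delta$ for $s<r$, and $R_{t,s}\ge A_r-A_t$ for $s\ge r$. So (7) forces $A_r=A_t$.

Thus $\{r:Y_{r-}>\xi_{r-}\}$ is covered by the countably many intervals $\{r>t:A_r=A_t\}$ with $t$ rational. Each of them is $dA$-null. ∎

**Proof of Theorem 1(a).** Let $\mathbf Y,\mathbf Y'$ satisfy (2) and have drifts $g,g'$. Then
$$D_{t-}\,dA_t=(\xi_{t-}-Y'_{t-})\,dA_t\le0,$$
and symmetrically $D_{t-}\,dA'_t\ge0$. So Lemma 2 applies on $[0,T]$ with $\phi(x)=x^2$, for which $Q=z^2+\|h\|^2$.

Fix $\lambda>3C^2$ and $\beta=\lambda+1$, and give $\mathbb H^2$ the equivalent norm $|g|_\beta^2=E\int_0^Te^{\beta t}g_t^2\,dt$. Since $D_T=0$ and $2D(g-g')\le\lambda D^2+\lambda^{-1}(g-g')^2$, inequality (4) yields
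$$E\int_0^Te^{\beta t}\big(D_t^2+z_t^2+\|h_t\|^2\big)dt\le\lambda^{-1}|g-g'|_\beta^2.\tag{8}$$
In particular $g$ determines $(Y,Z,k)$, and then $A$ by (1). Call this quadruple $\mathbf Y^g$; it exists by Lemma 4. By (8),
$$\big|f[\mathbf Y^g]-f[\mathbf Y^{g'}]\big|_\beta^2\le3C^2\lambda^{-1}|g-g'|_\beta^2.$$
So $g\mapsto f[\mathbf Y^g]$ is a contraction of $\mathbb H^2$. Its fixed points correspond exactly to solutions of the reflected BSDE. ∎

The same contraction, with $Y^g_t=E_t[\zeta+\int_t^Tg_s\,ds]$ and $A=0$, solves the ordinary BSDE that defines $\mathcal E$.

**Proof of Theorem 1(c).** Let $\sigma$ be a predictable time with values in $(0,T]$. The hypothesis, applied to an announcing sequence, gives $\xi_{\sigma-}\le\xi_\sigma$. On $\{\Delta A_\sigma>0\}$, (F3) and (2) give
$$Y_\sigma<Y_{\sigma-}=\xi_{\sigma-}\le\xi_\sigma,$$
so this event is null. Hence $A$ is continuous.

Let $\tilde\tau$ be the increasing limit of $\tau_{1/n}$; clearly $\tilde\tau\le\tau_0$. By (F3) and the continuity of $A$,
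$$Y_{\tilde\tau}=\lim_nY_{\tau_{1/n}}\le\limsup_n\xi_{\tau_{1/n}}\le\xi_{\tilde\tau}.$$
Thus $\tilde\tau=\tau_0$ and $A_{\tau_0}=\lim_nA_{\tau_{1/n}}=A_S$. The second half of the proof of (b) now applies with $\varepsilon=0$. ∎

This completes the proof of Theorem 1.

## 5. Robust stopping

The two verification theorems of [QS14] follow from the same lemma. Let $(f^\alpha)$ be a family of drivers satisfying (M), with common Lipschitz constant $C$ and evaluations $\mathcal E^\alpha$. (The proofs of both theorems in [QS14] also use a common constant.) Let $f$ and $\mathbf Y$ be as in Theorem 1(b).

**Corollary 5.** *Suppose that $f\le f^\alpha$ for all $\alpha$, and that for each $\delta>0$ some $\alpha$ satisfies $f^\alpha[\mathbf Y]\le f[\mathbf Y]+\delta$. Then*
$$Y_S=\operatorname*{ess\,sup}_{\tau\in\mathcal T_S}\operatorname*{ess\,inf}_\alpha\mathcal E^\alpha_{S,\tau}(\xi_\tau)=\operatorname*{ess\,inf}_\alpha\operatorname*{ess\,sup}_{\tau\in\mathcal T_S}\mathcal E^\alpha_{S,\tau}(\xi_\tau).$$
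*If $f^{\bar\alpha}[\mathbf Y]=f[\mathbf Y]$ and $\xi$ is as in Theorem 1(c), then $(\tau_0,\bar\alpha)$ is a saddle point.*

*Proof.* Lemma 3 gives $\mathcal E\le\mathcal E^\alpha$. By (3), $Y_S$ is therefore at most the middle expression, which is at most the last.

Given $\delta$, take the corresponding $\alpha$ and put $w_t=\delta e^{(C+1)(T-t)}$. The quadruple $\mathbf Y'=(Y+w,Z,k,A)$ has drift
$$f[\mathbf Y]+(C+1)w\ \ge\ f^\alpha[\mathbf Y]+Cw\ \ge\ f^\alpha[\mathbf Y'].$$
Lemma 3 for the driver $f^\alpha$ gives $\mathcal E^\alpha_{S,\tau}(\xi_\tau)\le Y_S+w_0$ for every $\tau$. Letting $\delta\downarrow0$ proves the equalities.

For $\bar\alpha$ we can take $\delta=0$. With Theorem 1(c), this gives
$$\mathcal E^{\bar\alpha}_{S,\tau}(\xi_\tau)\le Y_S\le\mathcal E^\alpha_{S,\tau_0}(\xi_{\tau_0})$$
for all $\tau$ and $\alpha$, which is the saddle point property. ∎

## 6. Obstacles without path regularity

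This section is not needed for Theorem 1. It shows that Lemma 3 and the slack also give the characterization of [GIOQ], in our filtration, without any stochastic calculus for làdlàg processes.

Let $\xi$ be optional, with $\xi^*=\operatorname*{ess\,sup}_{\tau}|\xi_\tau|\in L^2$. A solution in the sense of [GIOQ] is an optional $Y$ with $\sup_t|Y_t|\in L^2$ and
$$Y_t=Y_0-\int_0^tf(s,Y_{s-},Z_s,k_s)\,ds-K_t+M_t,\qquad K_t=A_t+B_{t-}.$$
Here $Z,k,A$ are as before and $M=\int Z\,dW+\iint k\,d\tilde N$. The process $B\in\mathcal S^2$ is nondecreasing and purely discontinuous, with $B_{0-}=0$. One requires that:

- $Y\ge\xi$ and $Y_T=\xi_T$;
- $dA$ is carried by $\{t:Y_{t-}=\limsup_{s\uparrow t,\,s<t}\xi_s\}$;
- $B$ jumps only at times when $Y_t=\xi_t$.

Existence and uniqueness for this equation are proved in [GIOQ, §4], and we do not reprove them.

**Theorem 6.** *Under (M), every such solution satisfies (3). More precisely, put $R_t=Y_t-\xi_t+K_t-K_S$ for $t\ge S$. Then for all $\tau\in\mathcal T_S$,*
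$$0\le Y_S-\mathcal E_{S,\tau}(\xi_\tau)\le c\,e^{CT}\big(E_SR_\tau^2\big)^{1/2},\tag{9}$$
*and $\inf_{\tau\in\mathcal T_S}ER_\tau^2=0$.*

The proof absorbs the reflection into $Y$. A related integrating-factor argument appears in [BLO], where (3) is taken as known and used to prove a duality formula.

*Proof. Step 1: inequality (9).* Let $L_t=K_{t\vee S}-K_S$, and for $a=\pm C$ set
$$L^a_t=L_t+a\int_0^te^{a(t-s)}L_s\,ds.$$
Then $L^a_t=L_t+a\int_0^tL^a_s\,ds$. Since $L$ is nonnegative and nondecreasing, $0\le L^a\le e^{CT}L$.

On $[S,T]$, the process $U^a=Y+L^a$ satisfies
$$U^a_t=Y_S-\int_S^t\big(f(s,Y_{s-},Z_s,k_s)-aL^a_{s-}\big)ds+M_t-M_S.$$
So $U^a$ is càdlàg, and $\mathbf U^a=(U^a,Z,k,0)$ satisfies (1) there. By the Lipschitz bound, its drift is at most $f[\mathbf U^a]$ when $a=C$, and at least $f[\mathbf U^a]$ when $a=-C$.

Let $\mathbf X$ be the solution defining $\mathcal E_{S,\tau}(\xi_\tau)$. We have $U^a_S=Y_S$ and $0\le U^a_\tau-X_\tau\le e^{CT}R_\tau$. Lemma 3 for the pairs $(\mathbf X,\mathbf U^{-C})$ and $(\mathbf U^{C},\mathbf X)$ gives (9).

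*Step 2: $\inf_{t\in[S,T]}R_t=0$ a.s.* Suppose that $R\ge2\varepsilon>0$ on $[S,T]$ along a path satisfying the three conditions above. Let $r$ be the right endpoint of the interval $J=\{t\in[S,T]:L_t\le\varepsilon\}$, which contains $S$.

On $J$ we have $Y-\xi\ge\varepsilon$. So $dA$ vanishes on $(S,r]$ and $B$ has no jump in $[S,r)$. Hence $L_r=0$ and $r\in J$. Then $Y_r>\xi_r$, which forces $r<T$ and $\Delta B_r=0$. Thus $L_{r+}=0$, contradicting the definition of $r$.

*Step 3: choice of stopping times.* The optional section theorem [DM, IV.84] says that an optional set contains the graph of a stopping time that is finite with probability arbitrarily close to that of the set's projection on $\Omega$.

By Step 2, the optional set $\{S\le t\le T,\ R_t\le1/n\}$ has a projection of full probability. Taking the minimum of a section with $T$, we get $\sigma_n\in\mathcal T_S$ with $P(R_{\sigma_n}>1/n)\le1/n$. Since
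$$0\le R_{\sigma_n}\le\sup_t|Y_t|+\xi^*+K_T\in L^2,$$
we have $R_{\sigma_n}\to0$ in $L^2$. By (9), $\mathcal E_{S,\sigma_n}(\xi_{\sigma_n})\to Y_S$ in $L^2$, and (3) follows. ∎
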